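# Composite estimation dominates model averaging in high dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

In fixed dimension, optimally weighted model-averaged and composite quantile estimators have the same asymptotic variance. We show that this equivalence fails when the dimension is proportional to the sample size. For Gaussian designs we give an explicit lower bound on the asymptotic mean squared error of every convex combination of convex M-estimators, whatever their losses, penalties and resampling weights. A single composite quantile estimator with a suitable convex penalty comes arbitrarily close to the bound. For strong sparse signals that penalty is the $l_1$ penalty, and averages of $l_1$-regularized quantile estimators stay bounded away from the bound, however many are averaged. The same holds for unregularized regression quantiles in dense models. As the signal becomes very sparse, averaging gains nothing over the best single component, while composite estimation keeps its classical efficiency gain. Finally, negative weights can beat the bound exactly when the smoothed error law or the smoothed coefficient law is not log-concave.

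## 1 Introduction

We compare two ways of combining loss functions in a linear model with $n$ observations and $p$ coefficients, where $n/p\to\delta\in(0,\infty)$. Model averaging fits one estimator per loss and takes a weighted mean of the fits. Composite estimation takes a weighted mean of the losses and fits once.

For quantile losses and fixed $p$ the choice does not matter: with optimal weights the asymptotic variances agree (Koenker, 2005, Theorem 5.2). Bloznelis et al. (2019) extended this to sparse models under perfect selection, the framework also used by Zou and Yuan (2008) and Bradic et al. (2011). Zhou et al. (2020) asked what happens once selection errors are counted. They optimized the weights through approximate message passing (AMP), and their simulations showed no overall winner.

Much is known about a single estimator in this regime. Its asymptotic mean squared error (AMSE) solves a scalar system (El Karoui et al., 2013; Donoho and Montanari, 2016; Thrampoulidis et al., 2018). Bean et al. (2013) found the best unpenalized loss for log-concave errors. Advani and Ganguli (2016) optimized loss and penalty together by the replica method, again under log-concavity, and Taheri et al. (2021) treated ridge penalties. Celentano and Montanari (2022) proved a lower bound for convex-penalized least squares and suggested that general convex losses should admit a similar analysis. Tan et al. (2026) study penalized least squares for rotationally invariant designs. In fixed dimension, Feng et al. (2024) identified the best convex loss for any error density by projecting the score onto the monotone functions. We use their projection throughout.

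These bounds do not apply to averages, since an average of M-estimators is not an M-estimator. Koriyama et al. (2024) computed the risk of averages with differentiable losses and found that subsampling and averaging can improve on tuned regularization. To our knowledge, it has been open whether averaging can improve on the best single convex estimator when both loss and penalty are free.

We prove that it cannot (Theorem 1). The proof rests on one observation: at the optimal weights, the effective noise of each component equals that of the average plus an independent Gaussian term. Conditioning on the common part turns the whole average into one monotone score and one monotone shrinkage rule. We then show that for quantile losses the comparison is strict, uniformly in the number of components (Theorem 2). We compute the size of the gap under high sparsity (Theorem 3) and determine when negative weights help (Theorem 4).

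Organization of the paper. Section 2 defines the estimators, and Section 3 gives their joint limit. Section 4 contains the main results, and Section 5 discusses their scope. Assumptions, lemmas and proofs are in the Appendix.

## 2 Model-averaged and composite estimators

Let $Y=X\beta+\varepsilon$, where $X$ has independent $N(0,1/p)$ entries and the errors are i.i.d. with law $F$ and density $f$. For a convex loss $\rho$ and a convex penalty $g$, let

$$\widehat\beta\in\arg\min_{b\in\mathbb R^p}\Big\{\sum_{i=1}^n v_i\,\rho(Y_i-X_{i\cdot}b)+\sum_{j=1}^p g(b_j)\Big\}.\tag{1}$$

The $v_i\ge0$ are resampling weights, independent of the data. They allow for bagging; otherwise $v_i=1$. The AMSE of an estimator is the limit in probability of $\|\widehat\beta-\beta\|^2/p$.

Given $K$ estimators of the form (1), the model-averaged estimator is $\widehat\beta_{\rm MA}=\sum_kw_k\widehat\beta_k$. Except in Section 4.4, $w$ lies in the simplex $\mathcal W_K$ of nonnegative weights that sum to one.

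The quantile loss with level $\tau\in(0,1)$ and knot $u\in\mathbb R$ is $\rho_{\tau,u}(x)=(x-u)(\tau-I\{x\le u\})$. A composite quantile estimator is (1) with $v_i=1$ and $\rho=\sum_kw_k\rho_{\tau_k,u_k}$. Knots are free unless we say otherwise.

For the classical result, take $u_k=F^{-1}(\tau_k)$, $\mathbf f=(f(u_k))_k$ and $A_{kl}=\min(\tau_k,\tau_l)-\tau_k\tau_l$. With $p$ fixed, the $k$th quantile estimator has variance factor $V_k=A_{kk}/f(u_k)^2$. The best average and the best composite estimator both have variance factor

$$V_{\rm C}=\min_{w\in\mathcal W_K}\frac{w^\top Aw}{(w^\top\mathbf f)^2}.\tag{2}$$

We use two models for the coefficients.

* **(P)** The $\beta_j$ are i.i.d. from a nondegenerate law $\pi$ with finite variance, for instance a sparse one. All convex penalties are allowed.
* **(S$_\omega$)** The $\beta_j$ are i.i.d., equal to $0$ with probability $1-\omega$ and to $\pm b_p$ with probability $\omega/2$ each, where $b_p/\sqrt p\to\infty$. The penalty is $g=\lambda|\cdot|$ with $\lambda\ge0$. For $\omega=1$ we take $\lambda=0$. This is the dense unregularized model, in which the value of $\beta$ is irrelevant.

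Strong signals are the least favourable ones for soft thresholding. They are also the signals for which perfect selection is usually assumed.

## 3 State evolution

Let $B\sim\pi$ under (P). Under (S$_\omega$), let $B$ take the values $0,\pm\infty$ with the probabilities above. For $a,c>0$ put

$$\Psi={\rm id}-{\rm prox}_{acv\rho},\qquad \psi=\Psi/a,\qquad \Phi={\rm id}-{\rm prox}_{cg},$$

where ${\rm prox}_h(z)=\arg\min_x\{h(x)+(x-z)^2/2\}$. Both $\Psi$ and $\Phi$ are nondecreasing and 1-Lipschitz. We suppress the dependence of $\Psi$ on $v$. For the $l_1$ penalty, $\Phi(x)=[x]_\theta:=\max(-\theta,\min(x,\theta))$ with $\theta=c\lambda$, and we set $\Phi(\pm\infty)=\pm\theta$ and $\Phi'(\pm\infty)=0$.

We call the estimator (1) *regular* if there are positive $r,t,a,c$ such that

$$r=E\{W-\Phi(B+W)\}^2,\quad t=\delta E\psi(\varepsilon+G)^2,\quad a=\delta E\Psi'(\varepsilon+G)=1-E\Phi'(B+W).\tag{3}$$

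Here $G\sim N(0,r)$ and $W\sim N(0,t)$ are independent of $(\varepsilon,v,B)$. These are the usual state evolution equations. Bellec and Koriyama (2023) give general conditions for their solvability.

**Proposition 1.** *Assume (A1)–(A5). For $K$ estimators fitted to the same data, and any choice of minimizers,*
$$p^{-1}\langle\widehat\beta_k-\beta,\widehat\beta_l-\beta\rangle\to\Sigma_{kl}\quad\text{in probability.}$$
*There is a matrix $T$ such that $\Sigma_{kk}=r_k$, $T_{kk}=t_k$ and*

$$\Sigma_{kl}=E\,e_ke_l,\qquad T_{kl}=\delta E\,\psi_k(\varepsilon+G_k)\psi_l(\varepsilon+G_l),\qquad e_k=W_k-\Phi_k(B+W_k),\tag{4}$$

*where $(G_k)\sim N(0,\Sigma)$ and $(W_k)\sim N(0,T)$ are independent of $B$, $\varepsilon$ and the resampling weights.*

The AMSE of $\widehat\beta_{\rm MA}$ is therefore $w^\top\Sigma w$. Versions of (4) appear in Zhou et al. (2020) for AMP iterates and in Koriyama et al. (2024) for differentiable losses. We include a proof because we need exact minimizers with quantile losses.

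## 4 Theoretical contributions

### 4.1 An efficiency bound for the asymptotic mean squared error

For $U\sim P$ and an independent $G\sim N(0,s)$, define

$$J_P(s)=\sup_\varphi\frac{\{E\varphi'(U+G)\}^2}{E\varphi(U+G)^2},\tag{5}$$

where $\varphi$ ranges over the nonzero nondecreasing Lipschitz functions. This is the monotone version of Fisher information studied by Feng et al. (2024), evaluated at $P*N(0,s)$. It equals the Fisher information of that law when the law is log-concave.

With $Z\sim N(0,1)$, the minimax risk of soft thresholding (see Donoho et al., 2011) is

$$M(\omega)=\min_{\alpha\ge0}\varrho_\omega(\alpha),\qquad \varrho_\omega(\alpha)=\omega(1+\alpha^2)+(1-\omega)E(|Z|-\alpha)_+^2.\tag{6}$$

Put $R(t)=t-t^2J_\pi(t)$ under (P), and $R(t)=M(\omega)\,t$ under (S$_\omega$). By Lemma 3, the system

$$t=\frac1{\delta J_F(r)},\qquad r=R(t)\tag{7}$$

has exactly one positive solution $(r_*,t_*)$.

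**Theorem 1.** *Assume (A1)–(A5).*

*(a) For every $K$ and all estimators $\widehat\beta_1,\dots,\widehat\beta_K$ of the form (1),*
$$\min_{w\in\mathcal W_K}w^\top\Sigma w\ge r_*.$$
*Hence $\|\widehat\beta_{\rm MA}-\beta\|^2/p\ge r_*-o_P(1)$, even for data-driven weights.*

*(b) For every $\gamma>0$ there is a regular composite quantile estimator, with finitely many levels and a convex penalty, whose AMSE is at most $r_*+\gamma$. Under (S$_\omega$) its penalty is $\lambda|\cdot|$.*

*(c) If two model-averaged estimators have AMSE at most $r_*+\gamma$, their squared distance is at most $\{4\gamma+o_P(1)\}p$.*

Any gain from averaging over losses, penalties, tuning parameters or subsamples is thus available from one convex fit. No log-concavity is required. For Gaussian errors, (7) is the bound of Celentano and Montanari (2022). In the dense model with log-concave errors, it is the value found by Bean et al. (2013).

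### 4.2 Failure of the equivalence for quantile losses

In fixed dimension, averages of single-quantile estimators do exactly as well as composite estimators. We now show that this is false at every finite $\delta$. Call an estimator *centred* if $E\Psi(\varepsilon+G)=0$. This is the equation that a fitted intercept imposes on the knot.

**Theorem 2.** *Assume (A1)–(A5) and (S$_\omega$). Consider components with a single quantile loss and $v_i=1$.*

*(a) Let $0<\omega<1$. The infimum of the AMSE of $\widehat\beta_{\rm MA}$ over all $K$, levels, knots, regularization parameters and weights is strictly larger than $r_*$.*

*(b) Let $\omega=1$. The same holds when the components range over any family whose individual AMSEs are bounded. The centred regression quantiles, over all levels $\tau\in(0,1)$, form such a family.*

By Theorem 1, the corresponding infimum for composite quantile estimators with the same type of penalty is exactly $r_*$. Theorem 2 needs no shape condition on $F$.

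### 4.3 The size of the gap under high sparsity

We return to the setting of (2). Fix levels $\tau_1<\dots<\tau_K$ and knots $u_k=F^{-1}(\tau_k)$ with $f(u_k)>0$, and take $v_i=1$. Both methods now use the same $K$ losses.

**Theorem 3.** *Assume (A1)–(A5) and (S$_\omega$). Fix $\delta$ and let $\omega\downarrow0$.*

*(a) Let the regularization parameters and the weights depend on $\omega$ in any way such that the AMSE of each component tends to zero. Then*
$${\rm AMSE}(\widehat\beta_{\rm MA})\ge\{1+o(1)\}\,\frac{2\omega\log(1/\omega)}{\delta}\,\min_kV_k .$$
*A single component attains this value.*

*(b) For suitable weights and $\lambda$, the composite estimator is regular and*
$${\rm AMSE}(\widehat\beta_{\rm C})=\{1+o(1)\}\,\frac{2\omega\log(1/\omega)}{\delta}\,V_{\rm C}.$$

Each component must threshold at its own noise level. The resulting bias dominates the error, and averaging does not reduce it. For Gaussian errors and levels $0.25,0.5,0.75$, the ratio $\min_kV_k/V_{\rm C}$ is about $1.35$. It tends to $\pi/2$ as the levels become dense. A calculation that assumes perfect selection gives the ratio $1$.

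### 4.4 Negative weights

**Theorem 4.** *Assume (A1)–(A5) and (P). Allow real weights that sum to one.*

*(a) If $F*N(0,r_*)$ and $\pi*N(0,t_*)$ are both log-concave, every model-averaged estimator has AMSE at least $r_*$.*

*(b) Otherwise, some combination of one composite quantile estimator and one ridge estimator has AMSE strictly below $r_*$. The ridge estimator receives a negative weight.*

## 5 Discussion

With nonnegative weights, model averaging never beats the best composite estimator. For quantile losses it is strictly worse, both in dense models and for strong sparse signals.

The results have three limits. First, as in the classical theorem, both methods are tuned with knowledge of the underlying distributions. We do not construct an adaptive composite estimator.

Second, under (P) the efficient composite estimator generally uses a penalty other than $l_1$. If both methods are confined to the $l_1$ penalty and the signals are of moderate size, we claim no ordering. Averaging then also changes the shrinkage rule, which may help. This is consistent with the mixed simulation results of Zhou et al. (2020).

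Third, the design is isotropic Gaussian. In the dense model, equivariance extends the results to the prediction error under any nonsingular covariance. Correlated designs with a penalty are not covered.

# Appendix

## A Assumptions

**(A1)** Design: the $X_{ij}$ are i.i.d. $N(0,1/p)$, and $n/p\to\delta\in(0,\infty)$.

**(A2)** Errors: the $\varepsilon_i$ are i.i.d., with finite variance and a density $f$ of finite Fisher information $I(F)$. In particular, $f$ is bounded and uniformly continuous.

**(A3)** Coefficients: either (P) holds, or (S$_\omega$) holds with $0<\omega\le1$ and $\delta>M(\omega)$.

**(A4)** Estimators: losses and penalties are finite convex functions whose subgradients grow at most linearly. The vectors $(v_{1i},\dots,v_{Ki})$ are i.i.d. over $i$ and take finitely many nonnegative values. The design, errors, coefficients and resampling weights are independent.

**(A5)** Every component estimator is regular.

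## B Lemmas and proofs

### B.1 Auxiliary lemmas

**Lemma 1.** *Let $\mathcal A(y,x)$ be Lipschitz and nonincreasing in $y$, with $\mathcal A(y,x)-x$ nondecreasing in $x$. Then $\mathcal A(y,\cdot)$ has a unique zero $\varphi(y)$. The function $\varphi$ is nondecreasing and Lipschitz, and $|\mathcal A(y,x)|\ge|x-\varphi(y)|$. Equality holds only if $\mathcal A(y,x)=x-\varphi(y)$.*

*Proof.* For $x>x'$ we have $\mathcal A(y,x)-\mathcal A(y,x')\ge x-x'$. All claims follow from this inequality and the assumptions on $y$. ∎

**Lemma 2.** *Let $P$ be nondegenerate with finite variance. Put $z=U+G$ as in (5), $q(z)=E(G\mid z)$ and $\mathcal I_P(s)=sJ_P(s)$, for $s>0$.*

*(a) The minimum of $E\{\varphi(z)-G\}^2$ over nondecreasing $\varphi$ is $s\{1-\mathcal I_P(s)\}$. The unique minimizer $\varphi_{P,s}$ is Lipschitz and satisfies*
$$0\le\varphi_{P,s}'<1\ \text{a.e.},\qquad E\varphi_{P,s}=0,\qquad E\varphi_{P,s}'=\mathcal I_P(s),\qquad E\varphi_{P,s}^2=s\,\mathcal I_P(s).$$

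*(b) The quantity $\Delta_P(s)=E\{z\varphi_{P,s}(z)\}-s$ is nonnegative. It vanishes if and only if $\varphi_{P,s}=q$, that is, if and only if $P*N(0,s)$ is log-concave.*

*(c) $J_P$ is strictly decreasing, and $s\{1-\mathcal I_P(s)\}$ is nondecreasing. $\mathcal I_P$ is continuous and strictly increasing, with $s/(s+{\rm Var}\,U)\le\mathcal I_P(s)<1$.*

*Proof.* (a) The minimizer $\varphi$ is the $L^2$ projection of $q$ onto the cone of nondecreasing functions. By the convex minorant construction (Barlow et al., 1972; Feng et al., 2024), it is continuous, equals $q$ on a closed set, and is constant on each interval of the complement. Since $q'=1-{\rm Var}(U\mid z)/s<1$, the slope bound follows.

The cone contains the constants, so $E\varphi=0$. Also $E\varphi^2=E\varphi G=sE\varphi'$, by the projection property and Stein's identity. Minimizing over multiples of each nondecreasing Lipschitz function shows that the minimum is $s-s^2J_P(s)$. It also equals $s-E\varphi^2$, which gives the remaining identities.

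(b) We have $E(\varphi-q)\chi\ge0$ for every nondecreasing $\chi\in L^2$, and $\Delta_P=E(\varphi-q)z$. Suppose $\Delta_P=0$, and let $\chi$ be nondecreasing and 1-Lipschitz. Applying the inequality to $\chi$ and to $z-\chi$ gives $E(\varphi-q)\chi=0$. Hence $\varphi=q$. The converse is clear. Finally, $-q/s$ is the derivative of the log-density of $z$.

(c) Let $s<s'$ and $\bar\varphi(x)=E\varphi_{P,s'}(x+H)$ with $H\sim N(0,s'-s)$. At noise level $s$, the function $\bar\varphi$ has the same mean slope as $\varphi_{P,s'}$ has at level $s'$. By Jensen's inequality it has a strictly smaller second moment, and no larger error in (a). This proves the first two claims. Affine $\varphi$ give the lower bound on $\mathcal I_P$.

Next, rescale (a) to get $1-\mathcal I_P(s)=E\{Z-\varphi(U/\sqrt s+Z)\}^2$, with $\varphi$ nondecreasing and nonconstant. Put $k=\sqrt{s'/s}$ and
$$\mathcal A(y,x)=x-\varphi\{ky-(k-1)x\}.$$
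Then $Z-\varphi(U/\sqrt s+Z)=\mathcal A(U/\sqrt{s'}+Z,Z)$. Lemma 1 gives a nondecreasing $\tilde\varphi$ with
$$1-\mathcal I_P(s)\ge E\{Z-\tilde\varphi(U/\sqrt{s'}+Z)\}^2\ge1-\mathcal I_P(s').$$
Equality would force $\varphi(U/\sqrt s+Z)=\tilde\varphi(U/\sqrt{s'}+Z)$ almost surely. Using two support points of $U$, we would find that $\varphi$ is periodic, hence constant. So $\mathcal I_P$ is strictly increasing, and therefore below $1$. It is continuous because $\mathcal I_P(s)$ increases while $\mathcal I_P(s)/s$ decreases. ∎

The function $\varrho_\omega$ in (6) is strictly convex. Its minimizer $\alpha_\omega$ is positive exactly when $\omega<1$, and it solves $\omega\alpha=(1-\omega)E(|Z|-\alpha)_+$. Stein's identity then gives

$$M(\omega)=\omega+(1-\omega)P(|Z|>\alpha_\omega).\tag{8}$$

We also use the standard fact $M(\omega)\sim2\omega\log(1/\omega)$ as $\omega\downarrow0$.

**Lemma 3.** *Let $t(r)=1/\{\delta J_F(r)\}$. The ratio $R(t(r))/r$ is continuous and strictly decreasing on $(0,\infty)$, and it equals $1$ at exactly one point $r_*$.*

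*Proof.* The ratio equals $\{R(t)/t\}/\{\delta\mathcal I_F(r)\}$ at $t=t(r)$. By Lemma 2, $t(r)$ increases, $R(t)/t$ is positive and nonincreasing, and $\mathcal I_F$ strictly increases. All three are continuous.

The Cauchy–Schwarz inequality gives $J_F(r)\le I(F)$, also at $r=0$, while $J_F(r)\ge1/(r+{\rm Var}\,\varepsilon)$. So the ratio tends to infinity as $r\downarrow0$. As $r\to\infty$ it tends to $0$ under (P), and to $M(\omega)/\delta<1$ under (S$_\omega$). ∎

**Lemma 4.** *Let $(G,G')$ be centred and jointly Gaussian with equal variances, independent of a random label $\ell$. If the functions $\chi_\ell$ are uniformly Lipschitz, then*
$$E\{\chi_\ell(G)-\chi_\ell(G')\}^2\le E\chi_\ell'(G)^2\;E(G-G')^2.$$
*If $G\ne G'$, equality requires $\chi_\ell$ to be affine for almost every $\ell$.*

*Proof.* Expand in Hermite polynomials. For a correlation $x\in[-1,1)$ we have $1-x^j\le j(1-x)$, strictly for $j\ge2$. ∎

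We also use Gordon's inequality in the form of Thrampoulidis et al. (2015, Theorem 3). Let $\Gamma$, $\xi$ and $\zeta$ be a matrix and two vectors with independent standard normal entries. For compact ranges of $h$ and $s$, continuous $Q$ and any $x$,

$$P\Big(\min_h\max_s\{s^\top\Gamma h+Q(h,s)\}<x\Big)\le2P\Big(\min_h\max_s\{\|h\|\xi^\top s+\|s\|\zeta^\top h+Q(h,s)\}\le x\Big).\tag{9}$$

### B.2 Proofs

#### B.2.1 Proof of Proposition 1

Steps 1 and 2 follow the AMP arguments of Bolthausen (2014) and Donoho and Montanari (2016). Step 4 turns control of norms into control of distances, as does the ridge smoothing of Koriyama et al. (2024).

Multiply each objective by its constant $c$, so that $c=1$. In terms of $h=b-\beta$ we minimize
$$L(h)=\sum_iv_i\rho(\varepsilon_i-X_{i\cdot}h)+\sum_jg_{\beta_j}(h_j),\qquad g_B(x)=g(B+x)-g(B).$$
Under (S$_\omega$), replace $g_{\pm b_p}(x)$ by $\pm\lambda x$. This can only lower $L$, and it leaves $L$ unchanged where $\|h\|_\infty\le b_p$. We show below that all minimizers of the modified function have norm $O(\sqrt p)$. So the two problems have the same minimizers with probability tending to one.

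*Step 1: message passing.* For each component, start from $h^0=\sqrt r\,\mathbf 1_p$ and $s^{-1}=0$, and iterate
$$G^m=-Xh^m+as^{m-1},\qquad s^m=\psi(\varepsilon+G^m),$$
$$W^m=X^\top s^m+h^m,\qquad h^{m+1}=W^m-\Phi(\beta+W^m),$$
where strong signals are read as $\pm\infty$. By (3), the memory terms are the Onsager corrections.

We apply state evolution for parallel Lipschitz recursions (Javanmard and Montanari, 2013; Gerbelot and Berthier, 2023). For finitely many iterations, empirical averages of pseudo-Lipschitz functions of order two converge in probability to expectations. In the limit, the families $(G_k^m)$ and $(W_k^m)$ are centred Gaussian and independent of $(\varepsilon,v)$ and $B$, with
$$E\,G_k^mG_l^{m'}=\lim\langle h_k^m,h_l^{m'}\rangle/p,\qquad E\,W_k^mW_l^{m'}=\lim\langle s_k^m,s_l^{m'}\rangle/p.$$
By (3), their variances are $r_k$ and $t_k$ at every iteration.

*Step 2: successive iterates merge.* Fix a component, and let $x_m=E(G^m-G^{m-1})^2$ and $y_m=E(W^m-W^{m-1})^2$. Since $\Psi'$ and $\Phi'$ lie in $[0,1]$, Lemma 4 and (3) give
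$$y_m\le\delta E\psi'^2\,x_m\le x_m/a,\qquad x_{m+1}\le E(1-\Phi')^2\,y_m\le a\,y_m.$$
Thus $x_m$ decreases to a fixed point of a continuous map. If the limit were positive, all these inequalities would be equalities there. Then $\Psi$ and $\Phi$ would be affine in their Gaussian arguments, with slopes $0$ or $1$. Since ${\rm Var}\,\varepsilon>0$, (3) would give $a^2t=\delta E\Psi^2>ar$ and also $r\ge at$, a contradiction. Hence $x_m,y_m\to0$.

Consequently, every limit point of the cross-component covariance matrices solves (4). Moreover, $\varepsilon-Xh^m=\varepsilon+G^m-as^{m-1}$, so
$$\lim_m\lim_pL(h^m)/p=L_*:=\delta E\,v\rho\{\varepsilon+G-a\psi(\varepsilon+G)\}+E\,g_B(e),\qquad e=W-\Phi(B+W).$$

*Step 3: a lower bound on spheres.* Fix $\sigma>0$ with $\sigma\ne\sqrt r$. We claim that for some $\Delta>0$, with probability tending to one,

$$\min_{\|h\|=\sigma\sqrt p}L(h)\ge p(L_*+\Delta).\tag{10}$$

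For a square integrable function $S$ of $(\varepsilon,v,Z)$, and with $\nu=\sqrt r/\sigma$, define
$$\mathcal Q(S)=\delta E\{S(\varepsilon+\sigma Z)-(v\rho)^*(S)\},$$
$$N(y)=E\min_x\{g_B(x)-yZx+\nu x^2/2\}-\nu\sigma^2/2,$$
where $*$ denotes the convex conjugate.

Write the loss as a maximum over dual vectors $s$, and apply (9) on compact sets that exhaust the dual domain. In the resulting problem choose $s_i=S(\varepsilon_i,v_i,\xi_i)$, and add and subtract $\nu\|h\|^2/2$. The law of large numbers gives
$$p^{-1}\min_{\|h\|=\sigma\sqrt p}L(h)\ge\mathcal Q(S)+N\big(\sqrt{\delta ES^2}\big)-o_P(1).$$
The function $N$ is concave and even. So whenever $\delta ES^2\le t$, its value above is at least $N(\sqrt t)$.

Take $G=\sqrt rZ$ and $S_0=\psi(\varepsilon+G)$, which lies in $v\,\partial\rho(\varepsilon+G-aS_0)$. Fenchel's equality and Stein's identity give
$$\mathcal Q(S_0)=\delta E\,v\rho(\varepsilon+G-aS_0)+at+(\sigma-\sqrt r)\sqrt r.$$
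From $g_B(x)\ge g_B(e)+(W-e)(x-e)$ and $E\,We=at$ we get
$$N(\sqrt t)\ge E\,g_B(e)-at+r-\sigma\sqrt r.$$
Therefore $\mathcal Q(S_0)+N(\sqrt t)\ge L_*$. To prove (10), it remains to show that $S_0$ does not maximize $\mathcal Q$ subject to $\delta ES^2\le t$.

Suppose it does. The point $E(S_0\mid v)$ is strictly feasible, so there is a Lagrange multiplier $\vartheta\ge0$. Then $S_0$ maximizes $s(\varepsilon+\sigma Z)-(v\rho)^*(s)-\vartheta s^2$ pointwise. For each value of $v$, it follows that $S_0$ is monotonically related to $\varepsilon+\sigma Z$. By continuity, for all $z,z'\in\mathbb R$ and all $x,x'$ in the support of $F$,
$$\{\psi(z)-\psi(z')\}\{(z-z')+(\nu-1)(x-x')\}\ge0.$$
Choose $x,x'$ with $(\nu-1)(x-x')<0$. Then $\psi(z)=\psi(z')$ whenever $z-z'$ is positive and below a fixed constant. So $\psi$ is constant for each $v$, contradicting $\delta E\psi'=1$. This proves (10).

*Step 4: the minimizer is close to the iterates.* Apply (10) with $\sigma=\sqrt r\pm\gamma$ for small $\gamma>0$. For large $m$, with probability tending to one, the convex set $\{L\le L(h^m)\}$ meets neither sphere and contains $h^m$, which lies between them. So the whole set lies between the two spheres.

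In particular, minimizers exist. For any minimizer $\hat h$, the midpoint of $\hat h$ and $h^m$ belongs to this set. The parallelogram law gives $\|\hat h-h^m\|^2/p\le16\gamma\sqrt r$. Let $p\to\infty$, then $m\to\infty$, then $\gamma\downarrow0$. The Gram matrix of the minimizers converges, and by Step 2 its limit solves (4). ∎

#### B.2.2 Proof of Theorem 1

*(a)* We use only (3), (4), and the fact that each $\Psi_k$ and $\Phi_k$ is nondecreasing and 1-Lipschitz.

Let $w$ minimize $w^\top\Sigma w$ on the simplex, with value $r$. Discard the components of weight zero. The optimality conditions give $(\Sigma w)_k=r$ for all remaining $k$. Hence
$$G_k=G+H_k,\qquad G=\sum_kw_kG_k\sim N(0,r),$$
with $(H_k)$ independent of $G$.

Let $w'$ minimize $w'^\top Tw'$ on the simplex of the remaining components, with value $t$. Define $\bar\psi(x)=\sum_kw_k'E\psi_k(x+H_k)$, where the expectation also averages over the resampling weights. This function is nondecreasing and Lipschitz, and $\delta E\bar\psi'(\varepsilon+G)=1$. By (4) and (5),

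$$t=\delta E\bar\psi(\varepsilon+G)^2+\delta E\Big\{\sum_kw_k'\psi_k(\varepsilon+G_k)-\bar\psi(\varepsilon+G)\Big\}^2,\qquad \delta E\bar\psi(\varepsilon+G)^2\ge\frac1{\delta J_F(r)}.\tag{11}$$

In particular, $t\ge1/\{\delta I(F)\}>0$.

The optimality conditions for $w'$ give $(Tw')_k\ge t$ for all $k$. Hence
$$W_k=d_kW+H_k',\qquad d_k\ge1,\qquad W=\sum_kw_k'W_k\sim N(0,t),$$
with $(H_k')$ independent of $W$. Let $\bar\Phi_k(x)=E\Phi_k(x+H_k')$ and
$$\mathcal A(y,x)=\sum_kw_k\big[d_kx-\bar\Phi_k\{y+(d_k-1)x\}\big].$$
Then $E(\sum_kw_ke_k\mid B,W)=\mathcal A(B+W,W)$, so $r\ge E\mathcal A(B+W,W)^2$.

Under (P), Lemma 1 applies to $\mathcal A$, because $d_k\ge1$ and each $\bar\Phi_k$ is nondecreasing and 1-Lipschitz. It yields a nondecreasing $\varphi$ with
$$r\ge E\{W-\varphi(B+W)\}^2\ge R(t),$$
where the last step is Lemma 2(a).

Under (S$_\omega$), put $D=\sum_kw_kd_k\ge1$, $\bar\theta=\sum_kw_k\theta_k$ and $\chi(x)=\sum_kw_k\bar\Phi_k(d_kx)$. Then $|\chi|\le\bar\theta$. The conditional mean above equals $DW\mp\bar\theta$ when $B=\pm\infty$, and $DW-\chi(W)$ when $B=0$. Since $[\cdot]_{\bar\theta}$ is the projection onto $[-\bar\theta,\bar\theta]$,

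$$r\ge D^2t\,\varrho_\omega\Big(\frac{\bar\theta}{D\sqrt t}\Big)+(1-\omega)E\{\chi(W)-[DW]_{\bar\theta}\}^2\ge R(t).\tag{12}$$

In both models $r\ge R(t)>0$. As $R$ is nondecreasing, (11) gives $r\ge R(t(r))$, and Lemma 3 gives $r\ge r_*$. The claim for data-driven weights follows from the convergence of the Gram matrix.

*(b)* Fix $r>r_*$ close to $r_*$, and put $t_0=t(r)$. Then $R(t_0)<r$. We construct a solution of (3) with this value of $r$ and with $c=1$.

We first find $t\in(t_0,2t_0)$ and $\Phi$ such that
$$E\{W-\Phi(B+W)\}^2=r,\qquad 0<a:=1-E\Phi'(B+W)<r/t_0.$$
Under (S$_\omega$), take $t=r/M(\omega)$ and $\Phi=[\cdot]_{\alpha_\omega\sqrt t}$. By (8), $a=M(\omega)=r/t$.

Under (P), take $t>t_0$ so close to $t_0$ that $R(t)<r$. The function $\varphi_{\pi,t}$ has error $R(t)<r$, and one minus its mean slope is $R(t)/t<r/t_0$. Both inequalities persist if we multiply it by a constant slightly below one. Then add a constant to raise the error to exactly $r$. The resulting $\Phi$ has slope bounded away from one. It therefore equals ${\rm id}-{\rm prox}_g$ for a convex $g$ with Lipschitz derivative.

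Now let $\kappa=at_0/r<1$. Since $\delta\mathcal I_F(r)=r/t_0$, Lemma 2(a) shows that $\chi=\kappa\varphi_{F,r}$ satisfies
$$\delta E\chi'=a,\qquad E\chi=0,\qquad \delta E\chi^2=a^2t_0.$$
Split $[-N,N]$ into intervals of length $1/N$. For $\kappa'$ near $\kappa$, let $\Psi_{N,\kappa'}$ be the continuous function that agrees with $\kappa'\varphi_{F,r}$ at the grid points, has slope $1$ and then slope $0$ on each interval, and is constant outside $[-N,N]$.

As $N\to\infty$, this function converges to $\kappa'\varphi_{F,r}$ in $L^2$, uniformly in $\kappa'$. By Stein's identity its mean slope converges too. The intermediate value theorem gives $\kappa_N\to\kappa$ with $\delta E\Psi_{N,\kappa_N}'=a$.

For large $N$, the variance of $\Psi_{N,\kappa_N}(\varepsilon+G)$ lies strictly between $a^2t/(2\delta)$ and $a^2t/\delta$. Centre the function, and then add a constant so that the result $\Psi$ satisfies $\delta E\Psi^2=a^2t$. This constant is smaller in absolute value than the standard deviation. So we may choose its sign such that $\Psi(-\infty)<0<\Psi(\infty)$.

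Then $\Psi={\rm id}-{\rm prox}_{a\rho}$, where $\rho$ is convex and piecewise linear, has finitely many knots, and has slopes of both signs. Up to an additive constant and a positive factor, such a $\rho$ is a composite quantile loss. All of (3) holds, so the AMSE is $r$ by Proposition 1.

*(c)* The midpoint of the two estimators is again a model average. Apply (a) to it and use the parallelogram law. ∎

#### B.2.3 Proof of Theorem 2

For a single quantile loss, $\Psi_k$ has slope $1$ on one interval and slope $0$ elsewhere. Call such a function a *ramp*, allowing the interval to be empty or unbounded. Locally uniform limits of ramps are ramps. Write $M=M(\omega)$ and $\alpha_k=\theta_k/\sqrt{t_k}$.

*Step 1: single components are uniformly inefficient.* Suppose that $r_k\to r_*$ along a sequence of components. We have $r_k=t_k\varrho_\omega(\alpha_k)$ and $t_k\ge t(r_k)$. Hence $t_k\to t_*$ and $\alpha_k\to\alpha_\omega$, and (8) gives $a_k\to M=\delta\mathcal I_F(r_*)$. By (3) and Stein's identity,
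$$E\{\Psi_k(\varepsilon+G_k)-G_k\}^2=\frac{a_k^2t_k}{\delta}-\frac{2r_ka_k}{\delta}+r_k\to r_*\{1-\mathcal I_F(r_*)\}.$$
The $\Psi_k$ are 1-Lipschitz and bounded in $L^2$, so a subsequence converges locally uniformly to a ramp. By Lemma 2(a), that ramp is $\varphi_{F,r_*}$. This is impossible, because $\varphi_{F,r_*}$ is nonconstant and has slope below $1$ almost everywhere.

Since $t(\cdot)$ is strictly increasing, there is thus a constant $c_0>0$ such that every component satisfies

$$r_k\ge r_*+c_0,\qquad t_k\ge t_*+c_0.\tag{13}$$

Now suppose that a sequence of averages has AMSE tending to $r_*$. We may assume that their weights are optimal, and we use the notation of Section B.2.2. Then $r\to r_*$.

*Step 2: the case $\omega<1$.* By (11) and (12),
$$t\to t_*,\qquad D\to1,\qquad \bar\theta\to\theta_*:=\alpha_\omega\sqrt{t_*}>0,\qquad E\{\chi(W)-[DW]_{\bar\theta}\}^2\to0.$$
As $\chi$ is $D$-Lipschitz, it converges locally uniformly to $[\cdot]_{\theta_*}$.

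Choose $\gamma>0$ with $(1+\gamma)^2t_*<t_*+c_0/2$, and split $\chi$ into two parts.

* The components with $d_k>1+\gamma$ contribute a function whose Lipschitz constant is at most $\sum_{d_k>1+\gamma}w_kd_k\le(1+1/\gamma)(D-1)$. This tends to zero.
* For the others, (13) eventually gives ${\rm Var}\,H_k'=t_k-d_k^2t\ge c_0/2$. Gaussian smoothing then gives $|\bar\Phi_k''|\le(2/c_0)^{1/2}$. Their contribution has a uniformly bounded second derivative.

So the limit of $\chi$ has a Lipschitz derivative. But $[\cdot]_{\theta_*}$ has a kink, a contradiction. This proves (a).

*Step 3: the case $\omega=1$, compactness.* Here $a_k=1$, $\psi_k=\Psi_k$ and $T=\Sigma$, so we may take $w'=w$. Realize the countably many $G_k$ involved as one Gaussian family, independent of $\varepsilon$. By (4),

$$E(G_k-G_l)^2=\delta E\{\Psi_k(\varepsilon+G_k)-\Psi_l(\varepsilon+G_l)\}^2.\tag{14}$$

Let $\mathcal K$ be the closure of the set of pairs $(\Psi_k,G_k)$, under locally uniform convergence and $L^2$ convergence. We show that $\mathcal K$ is compact.

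The $r_k$ are bounded, so every sequence has a subsequence along which $(\Psi_k,r_k)$ converges. The limit $\Psi$ is a ramp with $E\Psi'^2=E\Psi'=1/\delta\in(0,1)$, so it is not affine. If the $G_k$ were not Cauchy along this subsequence, (14) would produce in the limit a case of equality in Lemma 4 with $G\ne G'$. That is impossible, so $\mathcal K$ is compact. By (14), the Gaussian coordinate of a point of $\mathcal K$ determines its ramp.

View the weight vectors as probability measures on $\mathcal K$, and pass to a weak limit $\mu$. The averages $\sum_kw_kG_k$ converge to $\bar G=\int G\,d\mu$. On the support of $\mu$, the variable $H=G-\bar G$ is orthogonal to $\bar G$, and $EH^2\ge c_0$ by (13).

In (11) we have $t=r\to r_*$ and $1/\{\delta J_F(r)\}\to r_*$. So the second term in the expression for $t$ tends to zero. Along a further subsequence, $\bar\psi$ converges to a Lipschitz function $\psi_\infty$. With $z=\varepsilon+\bar G$, we conclude that

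$$\int\Psi(z+H)\,d\mu=\psi_\infty(z)\quad\text{almost surely.}\tag{15}$$

*Step 4: the case $\omega=1$, identity (15) is impossible.* The variable $z$ has a positive density and is independent of the family of the $H$. Let $U$ be in the closed linear span of that family. Multiply (15) by $e^{iU}$ and condition on $z$. For every real $x$,
$$\int E\{\Psi(x+H)e^{iU}\}\,d\mu=\psi_\infty(x)\,Ee^{iU}.$$
The second derivative of a ramp is a signed measure of total variation at most $2$. Let $C_\Psi(y)$ be its Fourier transform. Differentiate the last identity twice in $x$, as distributions, and take Fourier transforms. For each $y$, this shows that
$$\int C_\Psi(y)\,e^{-y^2EH^2/2}\,e^{yE(UH)}\,d\mu$$
does not depend on $U$.

Fix $y\ne0$. Consider the compact set consisting of $0$ and the $H$ in the support of $\mu$. By the Stone–Weierstrass theorem, the functions $H\mapsto e^{yE(UH)}$ span a dense subspace of the continuous functions on this set. So the image of the complex measure $C_\Psi(y)e^{-y^2EH^2/2}\,d\mu$ under the map to $H$ is a multiple of the point mass at $0$.

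On the support of $\mu$, however, $H$ is nonzero and determines $\Psi$. Hence $C_\Psi(y)=0$ for $\mu$-almost every point. Using all rational $y\ne0$, we find $\Psi''=0$ for $\mu$-almost every point. This contradicts the fact that no ramp in $\mathcal K$ is affine.

*Step 5: centred components have bounded AMSE.* For these, $r_k=\delta\,{\rm Var}\,\Psi_k(\varepsilon+G_k)$. Suppose $r_k\to\infty$. The ramps $x\mapsto\Psi_k(\sqrt{r_k}\,x)/\sqrt{r_k}$ then have a limit point $\Psi$ with ${\rm Var}\,\Psi(Z)=E\Psi'(Z)^2=1/\delta$. This ramp is not affine. That contradicts Lemma 4 with $G$ and $G'$ independent, and (b) follows. ∎

#### B.2.4 Proof of Theorem 3

*(a)* We have $t_k\ge1/\{\delta I(F)\}$ and $r_k=t_k\varrho_\omega(\alpha_k)\to0$. Hence $\alpha_k\to\infty$ and $a_k\to0$.

The function $\Psi_k$ has slope $1$ exactly on $[u_k-(1-\tau_k)b_k,\,u_k+\tau_kb_k]$, where $b_k=a_kc_k$. This interval has probability $a_k/\delta$ under the law of $\varepsilon+G_k$, whose density converges uniformly to $f$. So $b_k\to0$ and $a_k/b_k\to\delta f(u_k)$. It follows that
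$$\psi_k(\varepsilon+G_k)\to\frac{\tau_k-I\{\varepsilon\le u_k\}}{\delta f(u_k)}\ \text{ in }L^2,\qquad T_{kl}\to\frac{A_{kl}}{\delta f(u_k)f(u_l)}>0.$$

Odd nondecreasing functions of positively correlated centred Gaussian variables have nonnegative covariance. Therefore (4) gives, for small $\omega$,
$$w^\top\Sigma w\ge\omega\Big(\sum_kw_k\alpha_k\sqrt{t_k}\Big)^2+(1-\omega)\sum_kw_k^2t_kE(|Z|-\alpha_k)_+^2.$$
It suffices to consider subsequences along which $w$ converges and the left side is $O\{\omega\log(1/\omega)\}$. For each component with a positive limiting weight, the second sum forces $\alpha_k^2\ge\{2-o(1)\}\log(1/\omega)$. Since $t_k\to V_k/\delta$, the first term gives the stated bound. Attainment follows from (b) with $K=1$.

*(b)* Let $w$ attain (2). Take $\Phi=[\cdot]_{\alpha_\omega\sqrt t}$, so that $a=M=M(\omega)$ and the first equation of (3) reads $r=Mt$. Write $r=xM$ and $ac=b=yM$. The remaining equations become
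$$x=\delta y^2\,\frac{E\Psi^2}{b^2},\qquad y=\frac{b}{\delta E\Psi'}.$$
For small $b$, the function $\Psi$ has slope $1$ on disjoint intervals of length $bw_k$ within distance $b$ of $u_k$, and slope $0$ elsewhere. So, uniformly for $(x,y)$ in compact subsets of $(0,\infty)^2$,
$$E\Psi'/b\to w^\top\mathbf f,\qquad E\Psi^2/b^2\to w^\top Aw.$$
Brouwer's fixed point theorem gives a solution for small $\omega$, with $y\to1/(\delta w^\top\mathbf f)$ and $x\to V_{\rm C}/\delta$. Set $\lambda=\alpha_\omega\sqrt t/c$. The estimator is then regular, and its AMSE is $xM(\omega)$. ∎

#### B.2.5 Proof of Theorem 4

Put $\Psi_*=\varphi_{F,r_*}$, $\Phi_*=\varphi_{\pi,t_*}$ and $a_*=r_*/t_*$. By Lemma 2(a) and (7), these solve (3).

Steps 1 and 2 of Section B.2.1 use only (3) and the slope bounds. We may therefore adjoin this solution to any finite family as an extra component, indexed by $*$, while keeping (4). The proof of Theorem 1(a) applies to the enlarged family. Thus $e_*$ has minimal norm in the convex hull of the errors, and

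$$E(e_k-e_*)^2\le r_k-r_*\quad\text{for every }k.\tag{16}$$

*(a)* Fix $k$. The equations (4) for the pair $(*,k)$ have the form $T_{*k}=\mathcal T(\Sigma_{*k})$ and $\Sigma_{*k}=\mathcal S(T_{*k})$. Gaussian integration by parts gives, in the interior of the domains,
$$0\le\mathcal T'=\delta E\psi_*'\psi_k'<1/a_*,\qquad 0\le\mathcal S'=E(1-\Phi_*')(1-\Phi_k')\le a_*.$$
So these equations have at most one solution.

We check that $(r_*,t_*)$ is a solution. It is an admissible pair of covariances, since $r_k\ge r_*$ and $t_k\ge t_*$. At these values, $G_k-G_*$ is independent of $G_*$, and $W_k-W_*$ is independent of $W_*$. By log-concavity and Lemma 2(b),
$$\Psi_*(\varepsilon+G_*)=E(G_*\mid\varepsilon+G_*),\qquad e_*=E(B\mid B+W_*)-B.$$
Stein's identity gives $\mathcal T(r_*)=\delta r_*E\psi_k'/a_*=t_*$. Orthogonality of $e_*$ to functions of $B+W_*$ gives $\mathcal S(t_*)=Ee_*^2=r_*$.

Hence $\Sigma_{*k}=r_*$ for all $k$. For real weights that sum to one, $E(e_*\sum_kw_ke_k)=r_*$. The Cauchy–Schwarz inequality gives $w^\top\Sigma w\ge r_*$.

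*(b)* Choose $0<a<\min(1,\delta)$, and let component $1$ have $\psi_1(x)=x/\delta$ and $\Phi_1(x)=(1-a)x$. This is a ridge estimator. It is regular, because (3) is then linear in $(r,t)$ and $a^2<\delta$.

Write $\Delta_F=\Delta_F(r_*)$ and $\Delta_\pi=\Delta_\pi(t_*)$. Equations (4) and Stein's identity give
$$a_*T_{*1}=r_*+\Delta_F+(\Sigma_{*1}-r_*)a_*/\delta,$$
$$\Sigma_{*1}=a\,a_*T_{*1}+(1-a)(r_*+\Delta_\pi).$$
Therefore
$$(\Sigma_{*1}-r_*)(1-aa_*/\delta)=a\Delta_F+(1-a)\Delta_\pi.$$
The right side is positive by Lemma 2(b), and $a_*/\delta=\mathcal I_F(r_*)<1$. So $\Sigma_{*1}>r_*$, and for small $\gamma>0$,
$$E\{(1+\gamma)e_*-\gamma e_1\}^2=r_*-2\gamma(\Sigma_{*1}-r_*)+O(\gamma^2)<r_*.$$
By Theorem 1(b) and (16), the error of a regular composite quantile estimator approximates $e_*$ arbitrarily well in $L^2$. Substituting it for $e_*$ preserves the strict inequality. ∎
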